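# Optimal cancellation of mains power interference with fluctuating coupling in continuous gravitational wave searches with a hidden Markov model

Claude

*Autonomous unpublished manuscript*

## Abstract

The 60 Hz mains power line obscures continuous gravitational waves at nearby frequencies. Kimpson *et al.* showed through injections that adaptive noise cancellation lets a hidden Markov model (HMM) track a signal under the line, and they deferred the study of non-stationary interference. Here we allow the coupling of the line to have a Gaussian, time-varying part that no auxiliary channel witnesses. We construct a canceller whose output in a narrow search band has exactly the distribution of line-free data, with or without a signal. Every zero-interference receiver operating characteristic (ROC) curve then applies after a known rescaling of the strain. We derive the output noise level in closed form for long observations, and prove that in this limit no algorithm can do better. The level is a harmonic mean over the line profile, whereas ideal subtraction using auxiliary channels leaves an arithmetic mean. For slow drift, and for amplitude modulation at any rate, the sensitivity loss stays bounded however strong the fluctuation is. It grows without bound for ideal subtraction and for single-tap recursive least squares at its best forgetting factor. We also prove ROC guarantees for rapidly wandering signals. All results are analytic.

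## I. Introduction

Long-lived, narrowband artifacts called lines are a persistent obstacle to continuous wave (CW) searches with terrestrial interferometers [1, 2]. They come from electrical, mechanical and calibration subsystems, and they resemble the signals being sought. The mains power line in the Laser Interferometer Gravitational-Wave Observatory (LIGO) is an important example. It is loud, it wanders, and it lies near twice the spin frequency of the Crab pulsar.

Several remedies exist. One class predicts the interference from physical environmental monitors (PEMs) and other witness channels, then subtracts it. The predictor may be linear [3], bilinear [4, 5] or a neural network [6]. The method of Vajente *et al.* [5] handles a modulated coupling, provided the modulation is itself witnessed. A second class estimates the line from the strain, using its harmonics [7] or a phase-locked loop [8]. Recently, Zhou and Wette [9] rescaled Fourier bins containing lines that are incoherent between detectors, which attenuates any signal in those bins by the same factor.

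The closest work is that of Kimpson *et al.* [10]. They combine adaptive noise cancellation (ANC) [11], implemented by adaptive recursive least squares (ARLS), with an HMM tracker [12]. At a false alarm probability $p_{\rm fa}=0.05$, they report a detection probability $p_{\rm d}\approx0.5$ with their default forgetting factor $\lambda$, against $0.85$ without interference. They reach $0.83$ with $\lambda=1$, but that setting cannot follow a changing coupling. To our knowledge, no previous work determines how much CW sensitivity can be recovered when the coupling fluctuates unobserved.

Here we answer that question for Gaussian fluctuations. For a slowly wandering signal near frequency $f$, a detector with the line and a PEM is asymptotically equivalent to a line-free detector with noise level

$$
S_\star(f)=\left[\int\frac{p(d\nu)}{S_c(f-\nu)}\right]^{-1}. \tag{1}
$$

In Eq. (1), $p$ is the normalized line profile. The function $S_c$ is the noise spectrum in the frame rotating with the mains phase, after removal of the part predictable from the opposite sideband. The equivalence holds in both directions: an explicit canceller attains $S_\star$, and no algorithm improves on it.

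Several ingredients are borrowed. Notches that follow an interferer's frequency are used in spread-spectrum communications [13]. Filters that act on both a signal and its conjugate are known to reject real-modulated interference [14]. Harmonic means are familiar from noise weighting in CW searches [2]. Comparing Gaussian experiments by adding noise is classical [15]. Our contributions are the two-sided equivalence at the level (1) with finite-sample bounds, the unbounded gain over earlier cancellers, and the guarantees for HMM searches.

Section II sets out the model and Sec. III the canceller. Section IV proves the equivalence and works through examples. Section V treats ROC curves, including those for rapidly wandering signals. Section VI considers departures from the model, and Sec. VII concludes.

## II. Mains power interference

### A. LIGO 60 Hz interference

Two effects broaden the line. First, the grid frequency wanders by about $\pm30$ mHz [10], and the voltage monitors record this. Second, the coupling to the strain varies, for example through angular motion of the mirrors at frequencies below about 2 Hz [5]. The voltage monitors do not record the second effect, although other channels may record some of it.

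### B. Statement of the problem: signal and noise models

We use complex samples heterodyned at 60 Hz, and measure frequencies from 60 Hz in cycles per sample. For $1\le n\le N$, the strain is

$$
x_n=s_ne^{i\phi_n}+(b_n+g_n)e^{i\theta_n}+w_n . \tag{2}
$$

All probabilities are conditional on the witness data. The terms are as follows.

* The noise $w$ is white, circular and Gaussian, with $\mathrm E|w_n|^2=S_0$.
* The phase $\phi$ is a known carrier, which may include Doppler and spin-down terms.
* The envelope $s$ is unknown and carries the spin wandering. It lies in a complex subspace $\mathcal H$, such as the span of the Fourier bins that the HMM examines in each segment.
* The mains phase $\theta$ is read from the PEM and may be any sequence.
* The witnessed coupling $b$ is an unknown element, of any size, of a known complex subspace $\mathcal U$. For example, $\mathcal U$ may be spanned by $M$ delayed PEM outputs, or by the bilinear regressors of Refs. [4, 5], each multiplied by $e^{-i\theta}$.
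* The unwitnessed coupling $g$ is a zero-mean, stationary Gaussian process, independent of $w$, the signal and the witnesses. It need not be circular.

The scaled and delayed replica assumed in Ref. [10], with a noiseless PEM, corresponds to $g=0$.

Multiplying by $e^{-i\theta_n}$ takes us to the *comoving frame*:

$$
\tilde x=\chi s+b+\zeta,\qquad \chi_n=e^{i(\phi_n-\theta_n)},\qquad \zeta_n=g_n+w_ne^{-i\theta_n}. \tag{3}
$$

Products of sequences are taken sample by sample. Phase rotations do not change the law of circular white noise, so $\zeta$ is stationary and Gaussian for every $\theta$.

We regard complex sequences as real vectors with inner product $\langle y,z\rangle=\mathrm{Re}\sum_n y_n^*z_n$. Operators are real-linear, and $\rm T$ denotes the transpose. The covariance $C$ of $(\zeta_1,\dots,\zeta_N)$ is defined by $2\mathrm E\langle y,\zeta\rangle\langle z,\zeta\rangle=\langle y,Cz\rangle$. White noise of level $v$ then has covariance $vI$, and $C\ge S_0I$.

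### C. Coherence between the sidebands

Let $S(u)$ and $R(u)$ be the Fourier transforms of $\mathrm E\,\zeta_{n+l}\zeta_n^*$ and $\mathrm E\,\zeta_{n+l}\zeta_n$ with respect to $l$. We assume both are continuous and known. On infinite sequences, the covariance operator multiplies the vector $[\hat y(u),\hat y(-u)^*]$ by

$$
\mathbf S(u)=\begin{pmatrix}S(u)&R(u)\\R(u)^*&S(-u)\end{pmatrix}\ge S_0I . \tag{4}
$$

The conditional spectrum in Eq. (1) is

$$
S_c(u)=\frac1{[\mathbf S(u)^{-1}]_{11}}=S(u)-\frac{|R(u)|^2}{S(-u)} . \tag{5}
$$

It satisfies $S_0\le S_c\le S$, and $1-S_c/S$ is the coherence between the upper and lower sidebands.

## III. Cancellation scheme

### A. Filter

We whiten in the comoving frame with a finite impulse response filter,

$$
(ay)_n=\sum_{l=0}^{L}\left(\alpha_l\,y_{n-l}+\beta_l\,y_{n-l}^*\right),\qquad
\mathbf a(u)=\begin{pmatrix}\hat\alpha(u)&\hat\beta(u)\\ \hat\beta(-u)^*&\hat\alpha(-u)^*\end{pmatrix}, \tag{6}
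$$

where $\hat\alpha(u)=\sum_l\alpha_le^{-2\pi iul}$. Given a tolerance $\delta$, we require

$$
(1-\delta)\,\mathbf S^{-1}\le\mathbf a^\dagger\mathbf a\le\mathbf S^{-1}\quad\text{for all }u. \tag{7}
$$

Such a filter exists for every $0<\delta<1$. The matrix $\mathbf S^{-1/2}$ is continuous and has the same symmetry as $\mathbf a$, and its Fejér means converge to it uniformly. A mean of sufficiently high order, multiplied by $(1-\delta/2)^{1/2}$ and delayed, satisfies Eq. (7).

Divide the record into $J$ blocks of length $\ell>L$. Let $a_j$ return the $\ell-L$ filter outputs that depend only on block $j$, padded with zeros to length $\ell$. Let $\Pi_j$ be the orthogonal projector onto $a_j\mathcal U$. Set $A_j=(I-\Pi_j)a_j$, and let $A$ apply $A_j$ to each block.

Equation (7) implies $\mathbf a\mathbf S\mathbf a^\dagger\le I$ and $\|a\|\le S_0^{-1/2}$. Since $A$ is $a$ followed by projections, we have

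$$
Ab=0,\qquad ACA^{\rm T}\le I,\qquad \|A\|\le S_0^{-1/2}. \tag{8}
$$

### B. Algorithm

On $\mathcal H$, define $Vs=\chi s$, $B=AV$ and $G=B^{\rm T}B$. Define two noise levels in terms of extreme eigenvalues,

$$
S_{\rm out}=\frac1{\mathrm{eig}_{\min}(G)},\qquad S_{\rm lim}=\frac1{\mathrm{eig}_{\max}(V^{\rm T}C^{-1}V)} . \tag{9}
$$

Both can be computed from the witness data and $\mathbf S$. The canceller has three steps.

1. Demodulate the strain to obtain $\tilde x$.
2. Form $z=A\tilde x+w'$, where $w'$ is independently generated Gaussian noise with covariance $I-ACA^{\rm T}$.
3. If $G$ is invertible, output $y=G^{-1}B^{\rm T}z+w''$, where $w''$ is independently generated Gaussian noise with covariance $S_{\rm out}I-G^{-1}$.

Both covariances are non-negative, by Eqs. (8) and (9). The added noise makes the output statistics exact, and Theorem 2 shows that its asymptotic cost vanishes with $\delta$.

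## IV. Performance with an HMM

### A. Equivalence to line-free data

By *line-free data of level $v$* we mean $s$ plus white Gaussian noise of level $v$ in $\mathcal H$. This is a sufficient statistic for $s$ in a detector with no line and noise level $v$. Its components are the Fourier amplitudes that the HMM ingests.

**Theorem 1.** Fix any witness record and any $b\in\mathcal U$, and let $G$ be invertible.

(a) For every $s\in\mathcal H$, including $s=0$, the output $y$ is distributed exactly as line-free data of level $S_{\rm out}$.

(b) For any algorithm that uses the strain and the witnesses, there is a randomized algorithm using line-free data of level $S_{\rm lim}$ whose output has the same distribution for every $s\in\mathcal H$. Moreover, $S_{\rm lim}\le S_{\rm out}$.

*Proof.* (a) By Eqs. (3) and (8),

$$
z=Bs+\text{white Gaussian noise of level }1. \tag{10}
$$

Hence $G^{-1}B^{\rm T}z$ is Gaussian with mean $s$ and covariance $G^{-1}$. Adding $w''$ raises the covariance to $S_{\rm out}I$.

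(b) The operators $C^{-1/2}VV^{\rm T}C^{-1/2}$ and $V^{\rm T}C^{-1}V$ have the same nonzero eigenvalues, so $C-S_{\rm lim}VV^{\rm T}\ge0$. Given line-free data $y_0$ of level $S_{\rm lim}$, draw a Gaussian vector $\zeta'$ with this covariance. Then $Vy_0+b+\zeta'$ is Gaussian with mean $\chi s+b$ and covariance $C$. This is the law of $\tilde x$, so we can run the given algorithm on it.

Finally, $ACA^{\rm T}\le I$ gives $\|AVs\|\le\|C^{-1/2}Vs\|$, and hence $S_{\rm lim}\le S_{\rm out}$. ∎

### B. Optimal noise level

We now show that the two levels meet. Let $\bar s$ be $s$ replaced by its mean on each block, and put $\epsilon=\sup_{s\in\mathcal H}\|s-\bar s\|/\|s\|$.

Suppose each HMM segment is a union of blocks, and $\mathcal H$ is spanned by the segments' Fourier bins with $|u|\le\Delta/2$. On one block, the discrete Wirtinger inequality reads

$$
4\sin^2(\pi/2\ell)\sum_n|s_n-\bar s_n|^2\le\sum_n|s_{n+1}-s_n|^2 .
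$$

By Parseval's theorem on each segment, the right-hand sides sum to at most $4\sin^2(\pi\Delta/2)\|s\|^2$. Therefore $\epsilon\le\pi\Delta\ell/2$, which is small for a narrow search band.

Next define

$$
q_-=\min_{j,\,|\xi|=1}\frac{\|A_j(\xi\chi)\|^2}{\ell},\qquad q_+=\max_{j,\,|\xi|=1}\frac{\|a_j(\xi\chi)\|^2}{\ell}, \tag{11}
$$

where $\xi$ is a complex constant.

For the long-observation limit we take $\phi_n=2\pi fn$. We assume that the following hold as $\ell\to\infty$, for each lag $l$, uniformly over the blocks and over $|\xi|=1$.

* **(C1)** The line has a profile. That is, the block average of $e^{i(\theta_{n+l}-\theta_n)}$ tends to $\int p(d\nu)e^{2\pi i\nu l}$ for a probability measure $p$.
* **(C2)** The carrier is not locked to the mains. That is, the block average of $\chi_{n+l}\chi_n$ tends to zero.
* **(C3)** The regressors do not imitate the carrier. That is, $\ell^{-1}\|\Pi_ja_j(\xi\chi)\|^2\to0$.

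**Theorem 2.** For every finite record and every $\phi$,

$$
S_{\rm out}^{-1/2}\ge\sqrt{(1-\epsilon^2)\,q_-}-\epsilon S_0^{-1/2}, \tag{12}
$$

$$
S_{\rm lim}^{-1/2}\le\sqrt{\frac{q_++2L/(\ell S_0)}{1-\delta}}+\epsilon S_0^{-1/2}. \tag{13}
$$

If the filter is fixed, $\ell\to\infty$, $\epsilon\to0$, and (C1)–(C3) hold, then

$$
(1-\delta)S_\star(f)\le\liminf S_{\rm lim}\le\limsup S_{\rm out}\le\frac{S_\star(f)}{1-\delta}. \tag{14}
$$

*Proof.* Take $\|s\|=1$ and write $s=\bar s+d$. The two parts are orthogonal, so $\|d\|\le\epsilon$ and $1-\epsilon^2\le\|\bar s\|^2\le1$.

*Lower bound.* The operator $A$ acts block by block and $\bar s$ is constant on blocks, so $\|A(\chi\bar s)\|^2\ge q_-\|\bar s\|^2$. Equation (8) gives $\|A(\chi d)\|\le\epsilon S_0^{-1/2}$. The triangle inequality yields Eq. (12).

*Upper bound.* Put $r=\chi\bar s$, extended by zero outside the record. We have

$$
\langle r,C^{-1}r\rangle=\max_y\,[\,2\langle y,r\rangle-\langle y,Cy\rangle\,],
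$$

where $y$ is supported on the record. Allowing all square-summable $y$ cannot decrease the maximum. It replaces $C^{-1}$ by the operator with symbol $\mathbf S^{-1}$. Equation (7) then gives $\langle r,C^{-1}r\rangle\le\|ar\|^2/(1-\delta)$.

The outputs counted by the $a_j$ contribute at most $q_+$ to $\|ar\|^2$. The other nonzero outputs form groups of $L$, one after each block boundary, including the two ends of the record. Each group depends only on the $L$ inputs on either side of its boundary. Let $\bar s^{(j)}$ be the value of $\bar s$ on block $j$, taken as zero outside the record. The group between blocks $j$ and $j+1$ contributes at most $L(|\bar s^{(j)}|^2+|\bar s^{(j+1)}|^2)/S_0$. Since $\ell\sum_j|\bar s^{(j)}|^2\le1$, these terms total at most $2L/(\ell S_0)$.

Finally, $C\ge S_0I$ gives $\|C^{-1/2}(\chi d)\|\le\epsilon S_0^{-1/2}$. The triangle inequality yields Eq. (13).

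*Limit.* Expand $\ell^{-1}\|a_j(\xi\chi)\|^2$ using Eq. (6). Up to $O(1/\ell)$, it is a fixed finite combination of block averages. The terms that mix $\alpha$ with $\beta$ vanish by (C2). By (C1), the remaining terms tend to

$$
q=\int p(d\nu)\left[|\hat\alpha(f-\nu)|^2+|\hat\beta(\nu-f)|^2\right]=\int p(d\nu)\,[\mathbf a^\dagger\mathbf a]_{11}(f-\nu).
$$

Thus $q_+\to q$, and (C3) gives $q_-\to q$ as well. Equations (5) and (7) imply $(1-\delta)/S_\star\le q\le1/S_\star$. Substituting into Eqs. (12) and (13) gives Eq. (14). ∎

The conditions hold in two natural models of the grid.

*Periodic modulation.* Let $\theta$ have integer period $P$, like the modulation term in Ref. [10], and let $\mathcal U$ be spanned by delayed references. Suppose $2fP$ is not an integer. Then (C1) concerns the average of a periodic sequence, which converges. The sequence in (C2) is a periodic sequence times $e^{4\pi ifn}$, so its average vanishes. For (C3), the elements of $a_j\mathcal U$ are $P$-periodic apart from the padding. The sequence $a_j(\xi\chi)$ consists of tones at $\pm f+k/P$, whose averages over each residue class modulo $P$ are $O(1/\ell)$.

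*Random wandering.* Let the increments of $\theta$ be stationary and Gaussian, with absolutely summable autocovariances whose sum is positive. Let $\mathcal U$ consist of constants, so that (C3) holds if the block average of $\chi$ vanishes. The summand in (C1) has summable autocovariances. The second moments of $\chi_n$ and $\chi_{n+l}\chi_n$ decay exponentially with time separation, because the phase variance grows linearly. All three averages therefore have mean-square error $O(1/\ell)$. By Chebyshev's inequality and a union bound, (C1)–(C3) hold in probability if $J/\ell\to0$. For an HMM with fixed numbers of segments and bins, $J\sim N^{1/3}$ ensures both this and $\epsilon\to0$.

### C. Representative worked examples

We compare $S_\star$ with the noise left by earlier cancellers, granting them exact knowledge of $b$.

Suppose a complex-linear filter with continuous response $H(u)$ acts in the comoving frame, and its output goes to a standard Fourier-based tracker. By (C1), the normalized periodogram of $\chi$ converges weakly to the distribution of $u=f-\nu$. Write $[\,\cdot\,]_p$ for the average over this distribution. A long Fourier transform at $f$ then has signal gain $[H]_p$ and noise level $[|H|^2S]_p$. Referred to the input, the noise level is

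$$
S_H=\frac{[|H|^2S]_p}{|[H]_p|^2}\ \ge\ \frac1{[1/S]_p}\ \ge\ S_\star . \tag{15}
$$

The first inequality is Cauchy–Schwarz, and the second follows from $S_c\le S$.

*Ideal subtraction.* The process $g$ has zero mean and is independent of the witnesses, so subtracting any further function of them can only add power. The best that any witness-only predictor can achieve, whether linear, bilinear or neural, is therefore $H=1$. This gives the arithmetic mean $S_{\rm sub}=[S]_p$.

*ARLS.* Take the reference $e^{i\theta}$ and one complex tap, which adjusts the amplitude and phase of the line. In the steady state the ARLS gain has modulus $1-\lambda$, and the comoving residual obeys $e_n-\lambda e_{n-1}=\tilde x_n-\tilde x_{n-1}$. This is the familiar adaptive notch [11]. Up to a constant factor,

$$
H=\frac{iv}{\gamma+iv},\qquad v=\tan\pi u,\qquad\gamma=\frac{1-\lambda}{1+\lambda}. \tag{16}
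$$

**Example 1: constant coupling.** If $g=0$, then $S_\star=S_0$. The canceller asymptotically attains zero-interference performance at any line amplitude.

**Example 2: slow drift.** Let the spectrum $S_g=S-S_0$ of $g$ vanish for $|u|>u_0$. Let $p$ be uniform with width $W>2u_0$ and centered on $f$, so that the signal lies in the middle of the line. Keeping only $|u|>u_0$ in Eq. (1) gives

$$
S_\star\le\frac{S_0}{1-2u_0/W}, \tag{17}
$$

whatever the strength of the drift. In contrast, $S_{\rm sub}=(1+\Gamma)S_0$, where $\Gamma=(WS_0)^{-1}\int S_g\,du$.

For ARLS, define

$$
\omega^2=[v^2]_p,\qquad v_0=\tan\pi u_0,\qquad \Lambda=\frac{\Gamma}{\omega^2}\frac{\int S_gv^2du}{\int S_g\,du},
$$

and assume $\rho\equiv1-v_0^2/\omega^2>0$. By symmetry, $[H]_p=[|H|^2]_p\equiv m$. Put $t=(\gamma^2+v_0^2)/\omega^2$. Jensen's inequality gives $1/m\ge1+\gamma^2/\omega^2=\rho+t$. On the support of $S_g$ we have $|H|^2\ge v^2/(\gamma^2+v_0^2)$. Hence

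$$
\frac{S_H}{S_0}\ge\rho+t+\frac{\Lambda(\rho+t)^2}{t}
=\rho(1+2\Lambda)+(1+\Lambda)t+\frac{\Lambda\rho^2}{t}
\ge\rho\left(\sqrt\Lambda+\sqrt{1+\Lambda}\right)^2 . \tag{18}
$$

This holds for every $\lambda$ and grows linearly with $\Gamma$. A narrow ARLS notch leaks the drift, while a wide one removes the signal.

**Example 3: amplitude modulation.** Let $g$ be a fixed phase factor times a real process with spectrum $S_g$, of any bandwidth. Then $|R|=S_g$, and

$$
S_c=S_0\,\frac{S_0+2S_g}{S_0+S_g}<2S_0 . \tag{19}
$$

Thus $S_\star<2S_0$ for every line profile, with no witness of the modulation. If $S_g=\Gamma S_0$ at all offsets $f-\nu$ in the line, Eq. (15) gives $S_H\ge(1+\Gamma)S_0$ for every $H$.

**Table I.** Amplitude noise level at the signal frequency, relative to zero interference, from Eqs. (15)–(19). The last column is the limit in Theorem 2 as $\delta\to0$. For slow drift we take $W=60$ mHz, $u_0=1$ mHz, a root-mean-square drift frequency of $0.5$ mHz, and a sampling rate much greater than $W$. Then $\Lambda=\Gamma/1200$ and $\rho=299/300$. The coupling parameters are illustrative and are not fitted to LIGO data.

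| Coupling | $\Gamma$ | Ideal subtraction | Single-tap ARLS, any $\lambda$ | This paper |
|---|---|---|---|---|
| Slow drift | $10^2$ | $10.0$ | $\ge1.32$ | $\le1.02$ |
| Slow drift | $10^4$ | $100$ | $\ge5.9$ | $\le1.02$ |
| Amplitude modulation | $10^2$ | $10.0$ | $\ge10.0$ | $1.41$ |
| Amplitude modulation | $10^4$ | $100$ | $\ge100$ | $1.41$ |

## V. ROC curves

### A. Slowly wandering signals

Let $p_{\rm d}^{(0)}(p_{\rm fa};h_0)$ be the zero-interference ROC curve of any tracker operating on $\mathcal H$, for any population of signals in $\mathcal H$ with amplitude $h_0$. Supply that tracker with $(S_0/S_{\rm out})^{1/2}y$. By Theorem 1(a), its thresholds are unchanged and

$$
p_{\rm d}(p_{\rm fa};h_0)=p_{\rm d}^{(0)}\!\left(p_{\rm fa};\,h_0\sqrt{S_0/S_{\rm out}}\right). \tag{20}
$$

The distribution of the frequency tracking error carries over in the same way.

Conversely, let $p_{\rm d}^{\rm opt}$ be the zero-interference ROC curve of the Neyman–Pearson test for that population. By Theorem 1(b), every algorithm applied to the contaminated data obeys

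$$
p_{\rm d}(p_{\rm fa};h_0)\le p_{\rm d}^{\rm opt}\!\left(p_{\rm fa};\,h_0\sqrt{S_0/S_{\rm lim}}\right). \tag{21}
$$

This includes ARLS of any order and nonlinear methods. By Theorem 2, the amplitude factors in Eqs. (20) and (21) can be made arbitrarily close to $(S_0/S_\star)^{1/2}$. A wide search can be divided into overlapping narrow bands, with Eq. (20) applying to each.

### B. Rapidly wandering signals

A signal that crosses the whole line during the observation does not fit in one narrow band. For this case we replace step 3 of the algorithm.

Take the blocks to be the HMM segments, set $\phi=0$, and let $F_k$ be the orthonormal Fourier modes of a segment. We adopt the usual HMM signal model [12]. The signal in segment $j$ is $\xi_jF_{k_j}$, with arbitrary complex amplitudes $\xi_j$ and an arbitrary path $k_j$.

Let $B_j$ be the $j$th block of $B$, acting on the span of the searched modes, and put $G_j=B_j^{\rm T}B_j$. Define

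$$
q_{jk}=\min_{|\xi|=1}\|B_j(\xi F_k)\|^2 .
$$

Given powers $X_{jk}$, the Viterbi log-likelihood $\mathcal L$ is the maximum over paths of $\sum_jX_{jk_j}$ plus the log prior probability of the path. In signal-free, line-free data, the normalized powers are independent unit exponential variables.

**Theorem 3.** The following hold for every witness record, every $b\in\mathcal U$ and every search bandwidth.

(a) Let $B_j=O_jG_j^{1/2}$ be a polar decomposition, with $O_j$ an isometry. Let $X_{jk}$ be the power of $O_j^{\rm T}z_j$ in mode $k$, where $z_j$ is block $j$ of $z$. At every threshold on $\mathcal L$, $p_{\rm fa}$ equals its zero-interference value. Moreover, $p_{\rm d}$ is at least its value for normalized line-free data with noise level $1/(S_0q_{jk}^2)$ in bin $(j,k)$.

(b) Alternatively, let $X_{jk}$ be the squared norm of the projection of $z_j$ onto a real plane containing $B_j(\mathbb CF_k)$. At every threshold, $p_{\rm fa}$ is at most its zero-interference value. The powers along the true path are independent, and are stochastically at least as large as for normalized line-free data with noise levels $1/q_{jk}$.

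*Proof.* (a) By Eq. (10), $O_j^{\rm T}z_j$ equals $G_j^{1/2}(\xi_jF_{k_j})$ plus unit white noise, independently for each $j$. This proves the claim about $p_{\rm fa}$.

Since $0\le G_j\le I/S_0$, we have $G_j^{1/2}\ge S_0^{1/2}G_j$. Taking the inner product with $\xi_jF_{k_j}$ shows that the mean in mode $k_j$ has modulus at least $S_0^{1/2}q_{jk_j}|\xi_j|$.

The powers are independent noncentral variables, and each is stochastically increasing in the modulus of its mean. Every such modulus is at least its value in the line-free comparison, where the means off the path vanish. Since $\mathcal L$ is nondecreasing in every power, the claim about $p_{\rm d}$ follows.

(b) Without a signal, each $X_{jk}$ is a unit exponential, and different segments are independent. Bins within a segment may be correlated.

Condition on every segment except $j$. The event $\mathcal L\le\mathcal L_{\rm th}$ then has the form $\bigcap_k\{X_{jk}\le t_k\}$, where the $t_k$ are fixed by the other segments. Each set in the intersection is convex and symmetric in $z_j$.

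The Gaussian correlation inequality [16] states that $\Pr(K_1\cap K_2)\ge\Pr(K_1)\Pr(K_2)$ for symmetric convex sets under a centered Gaussian law. Applying it repeatedly bounds the conditional probability below by $\prod_k\Pr(X_{jk}\le t_k)$.

Replacing the powers of segment $j$ by independent exponentials therefore cannot decrease $p_{\rm fa}$. Doing so for each segment in turn produces the line-free distribution.

With a signal, the mean of $z_j$ lies in the plane for $k_j$ and has squared norm at least $q_{jk_j}|\xi_j|^2$. This gives the last claim. ∎

The construction in (a) is an orthogonal matched filter [17]. For long segments satisfying (C1)–(C3) at the bin frequency $f$, the proof of Theorem 2 gives $\liminf q_{jk}\ge(1-\delta)/S_\star(f)$. As $\delta\to0$, variant (a) therefore guarantees the full ROC curve at level $S_\star^2/S_0$. In decibels, this loss is twice that of Eq. (1), so it remains bounded in Examples 2 and 3. Variant (b) attains $S_\star$ on the true path while keeping the line-free thresholds valid. We do not claim that either variant gives the optimal ROC curve for rapid wandering.

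## VI. Departures from the model in real LIGO noise

In practice $\mathbf S$ must be estimated from the demodulated strain, and Eq. (2) is only approximate. Three facts limit the consequences.

First, suppose the true spectral matrix is no larger than the assumed one. Then $y-s$ is a centered Gaussian vector with covariance at most $S_{\rm out}I$. Anderson's inequality [18] states that reducing the covariance of a centered Gaussian vector cannot reduce the probability of a symmetric convex set. The set $\{\mathcal L\le\mathcal L_{\rm th}\}$ is of this kind, so the false alarm probability does not exceed its nominal value.

Second, if $g$ is non-Gaussian with the assumed spectra, $y$ still has mean $s$ and covariance $S_{\rm out}I$. The exact ROC identity and the optimality statement do require Gaussianity.

Third, let $\tilde x$ contain a further disturbance $d$, independent of $\zeta$. Examples are unmodeled interference and a part of the signal outside $\mathcal H$. The disturbance shifts $z$ by $Ad$. The total variation distance between two unit white Gaussian laws with this separation is $\mathrm{erf}(\|Ad\|/2)$. Every probability computed from $z$ therefore changes by at most $\mathrm E\|Ad\|/\sqrt\pi$.

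We have not applied the scheme to detector data, and we have treated the PEM phase as noiseless. The practical gain depends on $\mathbf S$. It vanishes if the sidebands are mutually incoherent and flat across the line. It is also small where witnesses already reduce the sidebands to the background, as reported for Hanford in Ref. [5]. Such witnesses can be included in $\mathcal U$, so the two methods can be combined.

## VII. Conclusions

We have replaced the empirical demonstration of Ref. [10] with exact performance guarantees, in a model that also admits an unwitnessed, fluctuating coupling. For slowly wandering signals, the canceller returns data distributed exactly as line-free data. Its noise level approaches the harmonic mean in Eq. (1), which no algorithm can improve upon within the model.

In this limit, the loss in strain sensitivity is at most a factor $(1-2u_0/W)^{-1/2}$ for slow drift under a uniform line profile, and at most $\sqrt2$ for amplitude modulation. Neither bound depends on the strength of the interference. In both cases the loss is unbounded for ideal witness-based subtraction and for optimally tuned single-tap ARLS. For rapidly wandering signals, the line-free Viterbi thresholds remain valid and the loss remains bounded.

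The next step is to measure $S(u)$ and $R(u)$ in LIGO data, after which Eq. (1) predicts the attainable sensitivity. The same analysis applies to any line whose phase is known, including mains harmonics and calibration lines.

## References

[1] P. B. Covas *et al.*, Phys. Rev. D **97**, 082002 (2018).

[2] K. Riles, Living Rev. Relativ. **26**, 3 (2023), arXiv:2206.06447.

[3] D. Davis *et al.*, Class. Quantum Grav. **36**, 055011 (2019).

[4] V. Tiwari *et al.*, Class. Quantum Grav. **32**, 165014 (2015), arXiv:1503.07476.

[5] G. Vajente *et al.*, Phys. Rev. D **101**, 042003 (2020), arXiv:1911.09083.

[6] R. Ormiston *et al.*, Phys. Rev. Research **2**, 033066 (2020).

[7] A. M. Sintes and B. F. Schutz, Phys. Rev. D **58**, 122003 (1998), arXiv:gr-qc/9810004.

[8] E. J. Daw *et al.*, arXiv:2109.00104.

[9] Y. Zhou and K. Wette, arXiv:2604.01919.

[10] T. Kimpson, S. Suvorova, H. Middleton, C. Liu, A. Melatos, R. Evans and W. Moran, arXiv:2412.01058.

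[11] B. Widrow *et al.*, Proc. IEEE **63**, 1692 (1975).

[12] S. Suvorova, L. Sun, A. Melatos, W. Moran and R. J. Evans, Phys. Rev. D **93**, 123009 (2016), arXiv:1606.02412.

[13] M. G. Amin, IEEE Trans. Signal Process. **45**, 90 (1997); S. Jang and P. J. Loughlin, Proc. SPIE **4116** (2000), doi:10.1117/12.406532.

[14] B. Picinbono and P. Chevalier, IEEE Trans. Signal Process. **43**, 2030 (1995); P. Chevalier, F. Pipon and F. Delaveau, EURASIP J. Adv. Signal Process. **2007**, 45605 (2007).

[15] O. H. Hansen and E. N. Torgersen, Ann. Statist. **2**, 367 (1974).

[16] T. Royen, Far East J. Theor. Stat. **48**, 139 (2014), arXiv:1408.1028.

[17] Y. C. Eldar, A. V. Oppenheim and D. Egnor, Signal Process. **84**, 677 (2004).

[18] T. W. Anderson, Proc. Amer. Math. Soc. **6**, 170 (1955).
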